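\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lmm}[prp]{Lemma}
\newtheorem{mythm}{Theorem}

\def\lr#1{\langle#1\rangle}
\def\ov#1{\overline{#1}}
\def\wt#1{\widetilde{#1}}
\def\lra{\longrightarrow}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\ep{\varepsilon}
\def\ka{\kappa}
\def\si{\sigma}
\def\B{\mathfrak B}
\def\C{\mathbb C}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cM{\mathcal M}
\def\E{\mathbb E}
\def\e{\mathbf e}
\def\cO{\mathcal O}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\V{\mathcal V}
\def\Z{\mathbb Z}
\def\one{\mathbf 1}
\def\GW{\textnormal{GW}}
\def\qed{\hfill$\square$}

\begin{document}

\title{A Short Proof of the Genus One Mirror Formula\\
for Calabi-Yau Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
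\maketitle

\begin{abstract}
\noindent
We give a new proof of Zinger's formula for the reduced genus~$1$ Gromov-Witten
invariants of Calabi-Yau hypersurfaces of all dimensions, and so of the BCOV formula
for the quintic. As in the proof of Kim and Lho, general comparison theorems turn the
problem into an euler class integral over a smooth space of quasimaps.
We evaluate this integral without localization, genus~$0$ generating functions,
or asymptotic expansions. Up to an explicit term and an explicit factor, it is the
expected running time of a process in which chips perform random walks on a circle.
The logarithms of hypergeometric series in the mirror formula record the distribution
of the net flow of chips around the circle.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

\subsection{The Genus One Mirror Formula for a Quintic Threefold}

Mirror symmetry expresses the Gromov-Witten invariants of a Calabi-Yau manifold through
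the periods of another family of manifolds.
For a quintic threefold in~$\P^4$, the first two periods are
$$I_0(t)=\sum_{d=0}^{\infty}e^{dt}\frac{(5d)!}{(d!)^5}\,,\qquad
I_1(t)=tI_0(t)+\sum_{d=1}^{\infty}e^{dt}\frac{(5d)!}{(d!)^5}\sum_{r=d+1}^{5d}\frac5r\,.$$
The genus~$0$ formula was predicted in~\cite{CaDGP} and proved in~\cite{Gi1,LLY}.
The following genus~$1$ formula was predicted in~\cite{BCOV} and first proved by
Zinger~\cite{Z1}.

\begin{mythm}\label{bcov_thm}
With $T=I_1(t)/I_0(t)$, the genus~$1$ degree~$d$ GW-invariants $N_{1,d}$ of
a quintic threefold satisfy
$$2\sum_{d=1}^{\infty}N_{1,d}\,e^{dT}=\frac{25}{6}(T-t)-\frac{62}{3}\ln I_0(t)
-\frac16\ln\big(1-5^5e^t\big)-\ln\frac{dT}{dt}\,.$$
\end{mythm}

The main result of~\cite{Z1} is a formula of this kind for the reduced invariants of a smooth
degree~$n$ hypersurface $X\subset\P^{n-1}$, for every~$n$.
It is Theorem~\ref{main_thm} below, and our purpose is to give a simpler proof of it.

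\subsection{Approaches to Genus One Invariants of Hypersurfaces}

Zinger starts from the theorems of Li-Zinger~\cite{LiZ} and Vakil-Zinger~\cite{VaZ},
which identify the reduced invariants with integrals over a desingularized space of stable maps.
He localizes these integrals and sums the resulting series over graphs.
The summation requires the equivariant genus~$0$ one-point and two-point functions,
along with the identities and asymptotic expansions of Zagier-Zinger~\cite{ZaZ}.
Popa~\cite{Po} extended the argument to complete intersections.
For the quintic, there is also a proof by localization on spaces of mixed-spin-P
fields~\cite{ChGLZ}.

The shortest earlier proof that we know is due to Kim and Lho~\cite{KiL};
see~\cite{Li} for a variant. It starts from the wall-crossing theorem of
Ciocan-Fontanine and Kim~\cite{CiK}, which replaces stable maps by the stable quotients,
or quasimaps, of~\cite{MOP}. This leaves an integral over a smooth space~$Q_d$.
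Kim and Lho add a marked point of infinitesimal weight, localize, and prove a quasimap
version of Givental's genus~$1$ formula~\cite{Gi2}. They then evaluate its loop and vertex terms
by a Birkhoff factorization and an asymptotic expansion of the equivariant $I$-function.

We keep the starting point of~\cite{KiL} and replace everything after it by three observations.
\begin{enumerate}
\item The integrand is the pushforward of a polynomial $\be$ from the locus of nodal curves,
and this locus is toric once a node is marked. We never need to find~$\be$.
\item The relations in the toric Chow ring are the transition rules of a random process.
The integral is determined by the expected duration of this process,
hence by the variance of its flux.
\item The process splits into independent blocks. Gluing the blocks into a segment produces
the hypergeometric series. Gluing them into a circle produces the logarithms in
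the mirror formula.
\end{enumerate}
The identities of~\cite{ZaZ} needed to put the answer into Zinger's form
come out of the third step.

Several ingredients are due to others.
The geometry of $Q_d$ was studied by Cooper~\cite{Co}, with such applications in mind.
The toric model for two-pointed genus~$0$ quasimaps and the relations in its Chow ring
are due to Jinzenji~\cite{J2} and Saito~\cite{S}; Blume~\cite{Bl} gives
a similar model for chains with a divisor.
Jinzenji~\cite{J1,J2} related intersection numbers on these spaces to a factorization of
the Picard-Fuchs operator; \eqref{factor_e} below is a form of that factorization.
Jinzenji and Kuwata~\cite{JK} conjectured a residue formula in genus~$1$ whose loop term
is built from our polynomials $P$ and~$\al_j$.
The chip process is an instance of the growth game of Diaconis and Fulton~\cite{DF}.
Petrov~\cite{Pe} and Nadeau-Tewari~\cite{NT} used the version with one chip per site to compute
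modulo the $n=1$ case of our relations.
As far as we know, the reduction of a genus~$1$ invariant to a running time and
the description of the flux in Proposition~\ref{flux_prp} are new.

\subsection{Mirror Formulas in All Dimensions}

For $n\in\Z^+$, define $I_{p,q}(t)$ for $q\ge p\ge0$ by
\begin{gather}
\label{Rdfn_e}
R(w,t)\equiv e^{wt}\sum_{d=0}^{\infty}e^{dt}
\frac{\prod_{r=1}^{nd}(nw+r)}{\prod_{r=1}^{d}\big((w+r)^n-w^n\big)}
=\sum_{q=0}^{\infty}I_{0,q}(t)w^q,\\
\label{Idfn_e}
I_{p+1,q}(t)=\frac{d}{dt}\bigg(\frac{I_{p,q}(t)}{I_{p,p}(t)}\bigg).
\end{gather}
We need only $p\le n-1$. In this range, $I_{p,p}$ is a power series in $e^t$ with
constant term~$1$; see Subsection~\ref{blocks_subs}.
The \textsf{mirror map} is $T=I_{0,1}(t)/I_{0,0}(t)$.
Put $\bar R=R/I_{0,0}$, and let $\cD_w^pf$ be the coefficient of $w^p$ in the Taylor series
of~$f$. Let $\GW_d$ and $\GW_d^0$ be the standard and reduced genus~$1$
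degree~$d$ invariants of~$X$, with no marked points.

\begin{mythm}[{\cite[Theorem 2]{Z1}}]\label{main_thm}
For every $n\in\Z^+$ and every smooth hypersurface $X\subset\P^{n-1}$ of degree~$n$,
\begin{equation*}\begin{split}
\sum_{d=1}^{\infty}e^{dT}\GW_d^0&=
\bigg(\frac{(n-2)(n+1)}{48}+\frac{1-(1-n)^n}{24n^2}\bigg)(T-t)
+\frac{n^2-1+(1-n)^n}{24n}\ln I_{0,0}(t)\\
&\quad-\begin{cases}
\frac{n-1}{48}\ln(1-n^ne^t)+\sum_{p=0}^{(n-3)/2}\frac{(n-1-2p)^2}{8}\ln I_{p,p}(t),
&n\text{ odd};\\[3pt]
\frac{n-4}{48}\ln(1-n^ne^t)+\sum_{p=0}^{(n-4)/2}\frac{(n-2p)(n-2-2p)}{8}\ln I_{p,p}(t),
&n\text{ even};
\end{cases}\\
&\quad+\frac{n}{24}\sum_{p=2}^{n-2}\bigg(\cD_w^{n-2-p}\frac{(1+w)^n}{1+nw}\bigg)
\big(\cD_w^p\ln\bar R(w,t)\big).
\end{split}\end{equation*}
\end{mythm}

The formula for the generating function in \cite[Theorem~3]{Z1} is the $T$-derivative of this one.

For $n\le2$, there are no nonconstant maps to~$X$.
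The right-hand side also vanishes: term by term if $n=1$, and because
$I_{0,0}=(1-4e^t)^{-1/2}$ if $n=2$. From now on, $n\ge3$.

Let $N_d^Q$ be the unpointed genus~$1$ degree~$d$ quasimap invariant of~$X$;
see~\eqref{NQ_e}. We quote two comparisons. With $H$ the hyperplane class,
\begin{align}
\label{wall_e}
\sum_{d=1}^{\infty}e^{dT}\GW_d-\sum_{d=1}^{\infty}e^{dt}N_d^Q
&=\frac{T-t}{24}\int_XH\,c_{n-3}(TX)+\frac{\chi(X)}{24}\ln I_{0,0}(t),\\
\label{red_e}
\sum_{d=1}^{\infty}e^{dT}\big(\GW_d^0-\GW_d\big)
&=\frac{n}{24}\sum_{p=2}^{n-2}\bigg(\cD_w^{n-2-p}\frac{(1+w)^n}{1+nw}\bigg)
\big(\cD_w^p\ln\bar R(w,t)\big).
\end{align}
The first is \cite[Corollary~1.9]{CiK}, a case of a wall-crossing theorem valid for
all projective complete intersections and all genera.
The second is \cite[Theorem~1B and Lemma~2.2]{Z2}: a formula valid for all compact symplectic
manifolds, with the genus~$0$ mirror theorem substituted into it.
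Neither proof uses~\cite{Z1}.\footnote{Theorem~2 of~\cite{Z2} does depend
on~\cite{Z1}; we do not use it. Statement numbers refer to the arXiv versions.}
These are substantial theorems, and they are the same two by which the result of~\cite{KiL}
yields Theorem~\ref{main_thm}.
They give the differences between the three kinds of invariants, but the value of none of them.
That value is supplied by the next theorem, which we prove in full.

\begin{mythm}\label{qm_thm}
The quasimap invariants of $X$ are given by
\begin{equation}\label{qm_e}
\sum_{d=1}^{\infty}e^{dt}N_d^Q=-\frac{n-1}{48}\ln(1-n^ne^t)
-\sum_{p=0}^{n-1}\frac{(n-1-2p)^2}{16}\ln I_{p,p}(t).
\end{equation}
Moreover,
\begin{equation}\label{ZZ_e}
I_{p,p}=I_{n-1-p,n-1-p}\quad(0\le p\le n-1),\qquad
\prod_{p=0}^{n-1}I_{p,p}(t)=\frac1{1-n^ne^t}\,.
\end{equation}
\end{mythm}

The identities~\eqref{ZZ_e} appear in~\cite{ZaZ}. Given them,
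\eqref{qm_e} is equivalent to the hypersurface case of \cite[Theorem~1.1]{KiL}.

{\it Proof of Theorems~\ref{bcov_thm} and~\ref{main_thm}:}
We have $c_k(TX)=C_kH^k$ with $C_k=\cD_w^k\frac{(1+w)^n}{1+nw}$.
These numbers satisfy $C_n=(1-n)^n$ and $C_k+nC_{k-1}=\binom nk$. Therefore
$$\chi(X)=nC_{n-2}=\frac{n^2-1+(1-n)^n}{n}\,,$$
$$\int_XH\,c_{n-3}(TX)=nC_{n-3}=\frac{(n-2)(n+1)}2+\frac{1-(1-n)^n}{n^2}\,.$$
So the right-hand sides of \eqref{wall_e} and~\eqref{red_e} are the first and last lines
in Theorem~\ref{main_thm}.
If $n$ is odd, pairing $p$ with $n-1-p$ turns \eqref{qm_e} into the middle line.
If $n$ is even, we first write $(n-1-2p)^2=(n-2p)(n-2-2p)+1$.
By~\eqref{ZZ_e}, the terms~$+1$ together contribute $\frac3{48}\ln(1-n^ne^t)$,
and pairing the others again gives the middle line.
Adding the three equations proves Theorem~\ref{main_thm}.

If $n=5$, then $\chi(X)=-200$ and $\int_XHc_2(TX)=50$.
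Since $I_{1,1}=dT/dt$, twice the sum of \eqref{wall_e} and~\eqref{qm_e} is
Theorem~\ref{bcov_thm}.\qed

\section{Quasimaps and Chips}

This section sets up notation and states the three propositions that make up the proof of
Theorem~\ref{qm_thm}.

\subsection{Definitions and Notation}

We work over $\C$ and fix $d\in\Z^+$.
Let $\B$ be the stack of pairs $(C,L)$, where $C$ is a smooth genus~$1$ curve or a cycle of one or more
rational curves, and $L$ is an ample line bundle of degree~$d$ on~$C$.
It is smooth and of finite type.
For $k\ge1$ we have $H^1(C,L^k)=0$, so the spaces $H^0(C,L^k)$ form a vector bundle
$\V_k\lra\B$ of rank~$kd$.

Since $L^3$ is very ample, the automorphisms of $(C,L)$ act faithfully on the fiber
of $\V_1\oplus\V_3$. Thus $\B$ is the quotient of an algebraic space, the frame bundle of
$\V_1\oplus\V_3$, by a general linear group.
The intersection theory of~\cite{F} therefore applies to~$\B$, by~\cite{EG}.
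All Chow groups have rational coefficients, and $\e$ denotes the top chern class.

An unpointed genus~$1$ \textsf{stable quasimap} to $\P^{n-1}$ is a pair $(C,L)\in\B$ with a nonzero
section $s\in H^0(C,L)^{\oplus n}$ that does not vanish at any node.
The moduli space $Q_d$ of such quasimaps is thus open in the total space of~$\V_1^{\oplus n}$.
It is a smooth proper Deligne-Mumford stack of dimension~$nd$ \cite{MOP}.
The equation of $X$ defines a section of $\V_n$ over~$Q_d$, and
\begin{equation}\label{NQ_e}
N_d^Q=\int_{Q_d}\e(\V_n);
\end{equation}
see \cite[(2.1)]{KiL}.

In the polynomial ring $\Q[x]$ on variables $x_j$ with $j\in\Z/d$, let
$$\al_j=2x_j-x_{j-1}-x_{j+1},\qquad M=\prod_{j}x_j^n,\qquad
P=\prod_{j}\prod_{r=0}^{n-1}\Big(\frac{n-r}{n}\,x_j+\frac rn\,x_{j+1}\Big).$$
Denote by $\Q[x]_k$ the part of degree~$k$ and by $f(\one)$ the value of $f$ when all $x_j=1$.
Let $f^{j,\pm}$ be the result of substituting $x_{j\pm i}$ for each $x_i$ in~$f$.

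\subsection{The Contribution from Nodal Curves}

All the geometry we need is contained in the following statement, proved in Section~\ref{geom_sec}.

\begin{prp}\label{geom_prp}
There exist $\be\in\Q[x]_{nd-1}$ and a linear map $\lr{\cdot}\colon\Q[x]_{nd-1}\lra\Q$ such that
$N_d^Q=n^{nd}\lr{\be}$ and
\begin{enumerate}
\item[(i)] $\lr{\cdot}$ vanishes on the multiples of $x_0^n$ and of each $x_j^n\al_j$,
while $\lr{M/x_0}=1/d$;
\item[(ii)] $24\,\be(\one)=\dfrac{1-n^2}{n}+\dfrac{d(n-1)}2$;
\item[(iii)] $\displaystyle\sum_{j\in\Z/d}\sum_{\pm}\,(\al_0\be)^{j,\pm}=P-M$.
\end{enumerate}
\end{prp}

\subsection{The Chip Process}\label{chips_subs}

A \textsf{board} is either the circle $\R/d\Z$ or a segment $[0,\ell]$ with $\ell\in\Z^+$.
Its integer points are called \textsf{sites}.
Put one chip on every multiple of $1/n$ in the board, except at the two ends in the case of a segment.
The chips now move in two stages.

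\textsf{Rounding.} Independently of the others, each chip at $j+r/n$ with $0<r<n$ moves
right to $j+1$ with probability $r/n$, and otherwise moves left to~$j$.

\textsf{Firing.} Each site has its own infinite list of independent fair coin tosses.
A site with more than $n$ chips may \textsf{fire}: it reads its next toss and accordingly moves one chip
one unit to the left or right. The ends of a segment are never allowed to fire.
This goes on until no site can fire.

The total number of firings has finite mean, and the number of firings at each site
does not depend on the order in which the sites are chosen; see Lemma~\ref{abel_lmm}.
The circle carries $nd$ chips, so each of its sites finishes with exactly~$n$.

Let $\phi_j$ be the number of chips that arrive at $j+1$ along the arc $(j,j+1)$,
minus the number that leave $j+1$ along it, during both stages.
The open arc starts with $n-1$ chips and finishes with none, so the corresponding net number for
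the site $j$ is $n-1-\phi_j$. Hence a site $j$ other than an end finishes with
\begin{equation}\label{balance_e}
n+\phi_{j-1}-\phi_j
\end{equation}
chips. On the circle, all $\phi_j$ are therefore equal.
Their common value $\phi$ is the \textsf{flux}.
Let $\pi_p(d)$ be the probability that $\phi=p$ on the circle of length~$d$.

\begin{prp}\label{var_prp}
For every $d\in\Z^+$,
$$N_d^Q=\frac{n^{nd}}{d}\bigg(\frac{n-1}{48}-\sum_p\frac{(n-1-2p)^2}{16}\,\pi_p(d)\bigg).$$
\end{prp}

\begin{prp}\label{flux_prp}
The flux takes only the values $p=0,1,\ldots,n-1$. For each of them,
$$\sum_{d=1}^{\infty}\pi_p(d)\frac{(n^ne^t)^d}{d}=\ln I_{p,p}(t).$$
\end{prp}

These two propositions are proved in Section~\ref{prob_sec}.

\section{Boundary Computations}\label{geom_sec}

\subsection{Curves with a Marked Node}

Let $\wt\B$ be the stack of pairs $(C,L)\in\B$ together with a node of $C$ and one of its two branches.
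The forgetful morphism $\xi\colon\wt\B\lra\B$ is finite and unramified.
Its image is the complement of the open substack $\B^{\circ}$ of smooth curves.
The smoothing parameters of the nodes are part of a local coordinate system on~$\B$.
So $\wt\B$ is smooth, and the normal bundle of $\xi$ is the tensor product of the tangent lines
to the two branches at the marked node.

We now construct the universal family over~$\wt\B$.
Let $\ep_1,\ldots,\ep_{d-1}$ be coordinates on $\C^{d-1}$, and define
$\cC\subset\C^{d-1}\times(\P^1)^d$ by
$$a_{j+1}b_j=\ep_j\,a_jb_{j+1},\qquad j=1,\ldots,d-1,$$
where $[a_j,b_j]$ are homogeneous coordinates on the $j$-th factor.
The sections
$$z_j=a_1\cdots a_j\,b_{j+1}\cdots b_d,\qquad j=0,\ldots,d,$$
of $\cO(1,\ldots,1)$ have no common zero on $\cC$ and satisfy
\begin{equation}\label{zrel_e}
z_{j-1}z_{j+1}=\ep_jz_j^2.
\end{equation}
The charts $z_0\neq0$ and $z_d\neq0$ of $\cC$ are affine lines over $\C^{d-1}$.
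For $0<j<d$, the chart $z_j\neq0$ is the family $vv'=\ep_j$, with $v=b_j/a_j$ and $v'=a_{j+1}/b_{j+1}$.

Let $y_j\in(\P^1)^d$ be the point $a_i=0$ for $i>j$, $b_i=0$ for $i\le j$;
among the sections above, only $z_j$ is nonzero there.
The fiber of $\cC$ over $\ep$ is a chain of rational curves from $y_0$ to~$y_d$,
whose nodes are the points $y_j$ with $\ep_j=0$.
On a component running from $y_i$ to~$y_k$, the sections $z_i,\ldots,z_k$ restrict to
a monomial basis of $H^0(\cO_{\P^1}(k-i))$, and the others vanish.

Glue $y_0$ to $y_d$, identifying $z_0(y_0)$ with $z_d(y_d)$, and mark the branch~$y_0$.
This gives a family in $\wt\B$ on which $\V_1$ has the basis $z_0+z_d,z_1,\ldots,z_{d-1}$.
The torus $\T=(\C^*)^{\Z/d}$ acts on this family by
$$z_j\mapsto g_jz_j,\qquad \frac{a_j}{b_j}\mapsto\frac{g_j}{g_{j-1}}\,\frac{a_j}{b_j},\qquad
\ep_j\mapsto\frac{g_{j-1}g_{j+1}}{g_j^2}\,\ep_j.$$

\begin{lmm}\label{toric_lmm}
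The induced morphism $[\C^{d-1}/\T]\lra\wt\B$ is an isomorphism.
\end{lmm}

{\it Proof:} A point of $\wt\B$ is a chain with two ordered end points, an ample line bundle of degree~$d$,
and an identification of its fibers at the ends.
The chain and the line bundle are determined by the sequence of degrees on the components.
Each such sequence occurs for exactly one $\T$-orbit in~$\C^{d-1}$.

An automorphism of the chain over $\ep$ and its line bundle that fixes the ends is a rescaling
of each component, combined with a scalar.
These automorphisms are thus the maps $z_j\mapsto g_jz_j$, for $(g_0,\ldots,g_d)\in(\C^*)^{d+1}$
such that $g_{j-1}g_{j+1}=g_j^2$ whenever $\ep_j\neq0$.
The ratio $g_d/g_0$ takes all values in~$\C^*$, so all identifications of the end fibers are equivalent.
A given one is preserved exactly when $g_d=g_0$, that is, by the stabilizer of $\ep$ in~$\T$.
The morphism is therefore bijective on points and on their automorphism groups.

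In particular, the locus in $\wt\B$ with a given sequence of degrees is a single point.
Locally this locus is cut out by the smoothing parameters of the unmarked nodes,
and these pull back to the corresponding coordinates~$\ep_j$.
So the morphism is also smooth, and hence an isomorphism.\qed

The basis above splits $\xi^*\V_1$ into line bundles $L_j$, with $j\in\Z/d$.
Setting $x_j=c_1(L_j)$, we obtain from the lemma that
\begin{equation}\label{chow_e}
A^*(\wt\B)=\Q[x].
\end{equation}
By~\eqref{zrel_e}, $\ep_j$ is a section of $L_j^2\otimes L_{j-1}^{-1}\otimes L_{j+1}^{-1}$,
which has first chern class~$\al_j$.

\subsection{Proof of Proposition~\ref{geom_prp}}

Consider the class
$$\ga=n^{-nd}\,\e(\V_n)-\e(\V_1)^n\in A^{nd}(\B).$$
We pull it back in turn to a test family, to a single point, and to~$Q_d$.

{\it The test family.} Define
$$\si\colon\ov\cM_{1,1}\times B\C^*\lra\B,\qquad (C,y,\Lambda)\mapsto\big(C,\cO_C(dy)\otimes\Lambda\big),$$
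where $\Lambda$ is a line. Let $h=c_1(\Lambda)$, and let $\psi$ be the cotangent line class at~$y$.
Recall that $\psi$ has degree $1/24$, that $\psi^2=0$, and that $\psi$ vanishes on~$\cM_{1,1}$.
Filtering by the order of the pole at $y$ shows that the bundle with fibers $H^0(\cO_C(my))$ has
chern roots $0,-2\psi,-3\psi,\ldots,-m\psi$. Thus
$$\si^*\e(\V_k)=(kh)^{kd}+\Big(1-\frac{kd(kd+1)}2\Big)(kh)^{kd-1}\psi,$$
and so
\begin{equation}\label{test_e}
\si^*\ga=\ka\,h^{nd-1}\psi,\qquad\text{where}\quad\ka=\frac{1-n^2}{n}+\frac{d(n-1)}2\,.
\end{equation}
Over $\B^{\circ}$ the morphism $\si$ is finite and \'etale of degree~$d^2$,
its fiber being the set of points $y$ with $\cO_C(dy)\cong L$.
Pullback by such a morphism is injective, so $\ga|_{\B^{\circ}}=0$ by~\eqref{test_e}.
The excision sequence and~\eqref{chow_e} now give
$$\ga=\xi_*\be\qquad\text{for some}\quad\be\in\Q[x]_{nd-1}.$$
The base change of $\xi$ by $\si$ is the gluing morphism $\ov\cM_{0,3}\lra\ov\cM_{1,1}$ times~$B\C^*$.
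It has the expected codimension and pushes $1$ forward to~$24\psi$.
Each $x_j$ pulls back to~$h$, because scalars act on $\V_1$ with weight~$1$.
Hence $\si^*\ga=24\,\be(\one)h^{nd-1}\psi$. Comparing with~\eqref{test_e} gives~(ii).

{\it The $d$-gon.} Let $\iota\colon B\T\lra\B$ be given by $\ep=0$.
The curve is a cycle of $d$ components of degree~$1$, with nodes~$y_j$, and $L_j$ is the fiber of $L$ at~$y_j$.
The space $H^0(L^n)$ has one basis vector $z_j^n$ for each node and $n-1$ basis vectors
$z_j^{n-r}z_{j+1}^r$, with $0<r<n$, for each component; at $y_0$ the first of these is $z_0^n+z_d^n$.
It follows that $\iota^*\ga=P-M$.

On the other hand, the base change of $\xi$ by $\iota$ consists of $2d$ copies of~$B\T$,
one for each node $y_j$ and each branch~$\pm$.
On the copy $(j,\pm)$, the class $x_i$ pulls back to~$x_{j\pm i}$.
The two branches at $y_j$ have local coordinates $z_{j\pm1}/z_j$, so the normal bundle of $\xi$ has class
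$(x_j-x_{j-1})+(x_j-x_{j+1})=\al_j$ there.
By the excess intersection formula,
$$\iota^*\xi_*\be=\sum_{j\in\Z/d}\sum_{\pm}\al_j\,\be^{j,\pm}.$$
This proves~(iii).

{\it The quasimap space.} Let $\wt Q_d=Q_d\times_{\B}\wt\B$, which is finite over $Q_d$ and so proper.
Define $\lr{f}=\int_{\wt Q_d}f$.
The section $s$ of $\V_1^{\oplus n}$ has no zeros on~$Q_d$, so $\e(\V_1)^n=0$ there.
Since $Q_d\lra\B$ is flat, \eqref{NQ_e} gives
$$n^{-nd}N_d^Q=\int_{Q_d}\ga=\lr{\be}.$$
On $\wt Q_d$, let $s_j$ be the component of $s$ in~$L_j^{\oplus n}$.
The value of $s$ at a node $y_j$ is nonzero exactly when $s_j\neq0$. Thus
$$\wt Q_d=\Big[\big\{(\ep,s)\in\C^{d-1}\times(\C^n)^d\colon\ s_0\neq0,\
(\ep_j,s_j)\neq0\ \ \forall\,j\neq0\big\}\Big/\T\Big].$$
The nowhere vanishing sections $s_0$ and $(\ep_j,s_j)$ show that $x_0^n=0$ and $x_j^n\al_j=0$ on~$\wt Q_d$.
The class $M/x_0$ is represented by the transverse zero locus of all $s_j$ with $j\neq0$ and
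of $n-1$ components of~$s_0$. On this locus all $\ep_j$ are nonzero.
It is a single $\T$-orbit, with stabilizer $\{g_j=\zeta^j\colon\zeta^d=1\}$.
Hence $\lr{M/x_0}=1/d$, which completes~(i).\qed

\section{Probabilistic Computations}\label{prob_sec}

\subsection{The Running Time}

In this subsection we prove Proposition~\ref{var_prp}.
Identify a monomial $\prod x_j^{k_j}$ with the configuration that has $k_j$ chips at the site $j$ of the circle.
For a monomial $m$ of degree~$nd$, let $\tau(m)$ be the expected number of firings starting from~$m$.
Extend $\tau$ linearly to $\Q[x]_{nd}$.
Then $\tau(M)=0$, and $\tau(f^{j,\pm})=\tau(f)$ by symmetry.
The coefficients of $P$ are the probabilities of the configurations after rounding.
So $\tau(P)$ is the expected number of firings in the process of Subsection~\ref{chips_subs}.

In the configuration $x_j^{n+1}m$ we may fire the site $j$ first. This gives
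$$\tau(x_j^{n+1}m)=1+\tfrac12\tau(x_j^nx_{j-1}m)+\tfrac12\tau(x_j^nx_{j+1}m).$$
By linearity,
\begin{equation}\label{tau_e}
\tau(x_j^n\al_jf)=2f(\one)\qquad\forall\,f\in\Q[x]_{nd-n-1}.
\end{equation}

\begin{lmm}\label{time_lmm}
If $f\in\Q[x]_{nd-1}$, then $\tau(\al_0f)=2f(\one)-2d^2\lr{f}$.
\end{lmm}

{\it Proof:} Let $\delta(f)$ be the difference of the two sides.
Since $\al_j(\one)=0$ for all~$j$, \eqref{tau_e} and Proposition~\ref{geom_prp}(i) show that
$\delta$ vanishes on the multiples of each~$x_j^n\al_j$.
In other words, a firing does not change the expected value of $\delta$ on configurations of $nd-1$ chips.
Firing takes every such configuration to one of the monomials~$M/x_k$,
so it is enough to check that $\delta(M/x_k)=0$.

If $k\neq0$, then $x_0^n$ divides $M/x_k$, and both sides equal~$2$.
If $k=0$, we use $\al_0=-\sum_{j\neq0}\al_j$. By~\eqref{tau_e}, the left-hand side is $-2(d-1)$.
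The right-hand side is $2-2d^2/d$, which is the same.\qed

Apply $\tau$ to Proposition~\ref{geom_prp}(iii). By the lemma,
\begin{equation}\label{time_e1}
\tau(P)=2d\,\tau(\al_0\be)=4d\,\be(\one)-4d^3\lr{\be}.
\end{equation}

We next compute $\tau(P)$ from the flux.
Let $S$ be the sum of the signed displacements of all moves, and let $S_0$ be the part due to rounding.
The rounding moves are independent with mean~$0$, so
$$\E[S_0^2]=d\sum_{r=1}^{n-1}\frac rn\Big(1-\frac rn\Big)=\frac{d(n^2-1)}{6n}\,.$$
Each firing adds an independent fair step $\pm1$, and the number of firings is a stopping time with
finite mean~$\tau(P)$. Wald's identities give $\E[S^2]=\E[S_0^2]+\tau(P)$.
On the other hand, measuring positions from~$j$, we see that the moves along the arc $(j,j+1)$
have total displacement $\phi_j-\sum_{r=1}^{n-1}r/n$.
Thus $S=d\big(\phi-\frac{n-1}2\big)$, and
\begin{equation}\label{time_e2}
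\tau(P)=\frac{d^2}4\,\E\big[(n-1-2\phi)^2\big]-\frac{d(n^2-1)}{6n}\,.
\end{equation}
By Proposition~\ref{geom_prp}(ii),
$$4d\,\be(\one)=\frac{d^2(n-1)}{12}-\frac{d(n^2-1)}{6n}\,.$$
Equating \eqref{time_e1} and~\eqref{time_e2}, we obtain
$$d\,\lr{\be}=\frac{n-1}{48}-\frac1{16}\,\E\big[(n-1-2\phi)^2\big].$$
Since $N_d^Q=n^{nd}\lr{\be}$, this is Proposition~\ref{var_prp}.\qed

\subsection{Blocks and the Hypergeometric Series}\label{blocks_subs}

In this subsection we prove Proposition~\ref{flux_prp}.
Call a site \textsf{idle} if it never fires.
A site that has fired holds at least $n$ chips from then on, and so finishes with exactly~$n$.

A run of the process on a segment is a \textsf{block} if no interior site is idle.
By~\eqref{balance_e}, the numbers $\phi_j$ of a block have a common value~$p$, which we call its flux.
The left and right ends receive $n-1-p$ and $p$ chips, so $0\le p\le n-1$.
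Let $\rho_p(\ell)$ be the probability that the run on $[0,\ell]$ is a block of flux~$p$.
With $u=n^ne^t$, define
$$F_p(t)=\bigg(1-\sum_{\ell=1}^{\infty}\rho_p(\ell)u^{\ell}\bigg)^{-1}
\equiv\sum_{\ell=0}^{\infty}f_p(\ell)u^{\ell}.$$
This is the generating function for sequences of blocks of flux~$p$.
Reflecting the segment shows that
\begin{equation}\label{refl_e}
F_p=F_{n-1-p}.
\end{equation}

Let $A$ be a nonempty set of sites of a board, containing the ends if there are any.
It cuts the board into segments.
We can run the process on each of them separately, using the rounding moves and the coin tosses of
the original board. These runs are independent, since they use disjoint data.

\begin{lmm}\label{cut_lmm}
The set of idle sites of the board is $A$ if and only if all the separate runs are blocks and
$p\le p'$ whenever a block of flux $p$ is immediately followed, on the right, by a block of flux~$p'$.
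In this case, the separate runs together form the run on the whole board.
\end{lmm}

{\it Proof:} As the order of firings is irrelevant, we may begin the run on the whole board
by carrying out the separate runs. After that, only sites in $A$ may be able to fire.
So the idle set is $A$ exactly when every site outside $A$ has already fired and no site in $A$ can fire.
The first condition says that all the runs are blocks.
Given this, a site between blocks of fluxes $p$ and~$p'$ holds $1+p+(n-1-p')$ chips.
It cannot fire exactly when $p\le p'$.\qed

{\it The circle.} There is always an idle site. This is clear if there are no firings.
Otherwise, the site that receives the chip in the last firing held $n-1$ chips just before, and so has never fired.

By Lemma~\ref{cut_lmm}, the idle sites cut the circle into blocks whose fluxes weakly increase all the way around.
These fluxes are thus all equal to~$\phi$, and in particular $0\le\phi\le n-1$.
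A $k$-element subset of $\Z/d$ with a distinguished element is the same as a site together with
an ordered decomposition $d=\ell_1+\ldots+\ell_k$ into positive integers. Hence
$$\pi_p(d)=\sum_{k=1}^{d}\frac dk\sum_{\ell_1+\ldots+\ell_k=d}\rho_p(\ell_1)\cdots\rho_p(\ell_k),$$
or equivalently
\begin{equation}\label{circle_e}
\sum_{d=1}^{\infty}\pi_p(d)\frac{u^d}{d}=\ln F_p(t).
\end{equation}
It remains to show that $F_p=I_{p,p}$.

{\it The segment.} By Lemma~\ref{cut_lmm}, a run on $[0,\ell]$ consists of some blocks of flux~$0$,
then some of flux~$1$, and so on.
The probability that these $n$ groups have total lengths $\ell_0,\ldots,\ell_{n-1}\ge0$ is
$\prod_pf_p(\ell_p)$. Put
$$m_i=\ell_0+\ldots+\ell_{i-1},\qquad i=1,\ldots,n-1.$$
Then $\phi_j$ is the number of indices $i$ with $m_i\le j$.
The final configuration is therefore obtained by putting $n$ chips on each interior site and
$n-1$ chips on each end, and then removing one chip from $m_i$ for each~$i$.

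Consider the product, over all chips, of $w$ plus the position of the chip.
Each move displaces a single chip by an amount with mean~$0$,
so it does not change the expected value of this product.
The product is bounded for fixed~$w$, so its initial value is the mean of its final value:
$$\prod_{r=1}^{n\ell-1}\Big(w+\frac rn\Big)
=w^{n-1}(w+\ell)^{n-1}\prod_{j=1}^{\ell-1}(w+j)^n\cdot\E\bigg[\prod_{i=1}^{n-1}\frac1{w+m_i}\bigg].$$
Multiplying by $n^{n\ell}(w+\ell)\big/\prod_{j=1}^{\ell}(w+j)^n$, we find that
\begin{equation}\label{segment_e}
\frac{\prod_{r=1}^{n\ell}(nw+r)}{\prod_{r=1}^{\ell}(w+r)^n}
=n^{n\ell}\sum_{\ell_0+\ldots+\ell_{n-1}=\ell}\ \prod_{p=0}^{n-1}f_p(\ell_p)
\prod_{i=1}^{n-1}\frac{w}{w+m_i}\,.
\end{equation}
This identity also holds for $\ell=0$.

Let $K$ be the operator that multiplies $e^{(w+m)t}$ by $w/(w+m)$ for each integer $m\ge0$,
so that $\frac{d}{dt}\circ K=w$. Define
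$$R_{n-1}=F_{n-1}\,e^{wt},\qquad R_p=F_p\cdot K(R_{p+1})\quad\text{for }0\le p\le n-2.$$
Multiply \eqref{segment_e} by $e^{(w+\ell)t}$ and sum over~$\ell$.
The left-hand side becomes the series~\eqref{Rdfn_e}, modulo~$w^n$.
The right-hand side becomes $F_{n-1}KF_{n-2}\cdots KF_0\,e^{wt}$, where each $K$ acts on everything to its right.
By~\eqref{refl_e}, this is~$R_0$. Thus
\begin{equation}\label{factor_e}
R(w,t)\equiv F_0\,K\,F_1\,K\cdots K\,F_{n-1}\,e^{wt}=R_0\pmod{w^n}.
\end{equation}
All $R_p$ are regular at $w=0$. There $K$ keeps only the term with $m=0$, which equals $1$ in each~$R_p$. So
$$R_p\big|_{w=0}=F_p,\qquad \frac{d}{dt}\bigg(\frac{R_p}{F_p}\bigg)=w\,R_{p+1}.$$
Starting from~\eqref{factor_e} and comparing with~\eqref{Idfn_e}, we conclude by induction on $p$ that
$$\sum_{q\ge p}I_{p,q}(t)\,w^q\equiv w^pR_p\pmod{w^n}\qquad\text{and}\qquad I_{p,p}=F_p$$
for $0\le p\le n-1$. Together with~\eqref{circle_e}, this proves Proposition~\ref{flux_prp}.\qed

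\subsection{Proof of Theorem~\ref{qm_thm}}

Multiply the formula of Proposition~\ref{var_prp} by $e^{dt}$, sum over~$d$,
and apply Proposition~\ref{flux_prp}. The result is~\eqref{qm_e}.
The first identity in~\eqref{ZZ_e} is~\eqref{refl_e}.
The second is the sum over $p$ of the formulas of Proposition~\ref{flux_prp},
since $\sum_p\pi_p(d)=1$.\qed

{\it Remark:} For $n=5$ and $d=1$ there are no firings, and $5^5\pi_p(1)=120,770,1345,770,120$
for $p=0,\ldots,4$. Proposition~\ref{var_prp} gives $N_1^Q=-4375/12$.
This agrees with the direct evaluation $5^4(1-15)/24$ of~\eqref{NQ_e} on $Q_1=\ov\cM_{1,1}\times\P^4$.

\appendix

\section{Some Probability}

For completeness, we include the standard proof of the abelian property of
the firing stage; compare~\cite{DF}.

\begin{lmm}\label{abel_lmm}
Start with finitely many chips on the sites of a segment, or with at most $nd$ chips on the sites
of~$\R/d\Z$. Almost surely, every sequence of firings is finite, and all sequences
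that cannot be continued fire each site the same number of times.
The total number of firings has finite mean.
\end{lmm}

{\it Proof:} We first use a particular order.
Fire any site that can fire, and keep firing the site where the moved chip lands for as long as possible.
This chip performs a simple random walk until it reaches an end or a site with fewer than $n$ chips.
On the circle such a site exists, by the bound on the number of chips.
The walk has finite expected length, and it lowers by one the total excess over $n$ at the sites other than ends.
After a bounded number of such walks, no site can fire.
Let $k_j$ be the number of times that $j$ has fired; then $\sum k_j$ has finite mean.

Suppose another sequence, with the same tosses, fires some site $j$ more than $k_j$ times.
Consider the moment just before this first happens for any site.
By then $j$ has sent out exactly $k_j$ chips.
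Every site $i$ has read at most $k_i$ tosses, so $j$ has received no more chips than in the first sequence.
Thus $j$ holds at most $n$ chips and cannot fire, a contradiction.
So every sequence fires each $j$ at most $k_j$ times.
If the second sequence cannot be continued, the same argument applies with the roles reversed.\qed

\end{document}
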